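# Bounded Weighted Edit Distance: Subcubic Updates and Lower Bounds from Orthogonal Vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weighted edit distance $\mathsf{ed}^w(X,Y)$ is the cost of a cheapest alignment of two strings, where every insertion, deletion, and substitution has a real cost of at least one. Boneh, Gorbachev, and Kociumaka showed how to maintain it up to a threshold $k$, for strings of length at most $n$, with $\tilde O(nk^\gamma)$ preprocessing time and $\tilde O(k^{3-\gamma})$ update time for any $\gamma\in[0,1]$. They left open whether this trade-off can be beaten for $\gamma<1/2$.

We show that it can. We give a deterministic algorithm with $\tilde O(n)$ preprocessing time and $\tilde O(k^{17/6})$ update time, which supersedes the trade-off for all $\gamma\le 1/6$. It also solves the static problem in $\tilde O(n+k^{17/6})$ time. Hence the $\tilde O(n+\sqrt{nk^3})$ bound of Cassis, Kociumaka, and Wellnitz is not optimal for $n^{1/3}\ll k\ll n^{3/8}$.

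For $\gamma\in[1/2,1)$, optimality of the trade-off was derived from the APSP Hypothesis, which has since been refuted. We prove the same lower bound under the Orthogonal Vectors Hypothesis.

## 1 Introduction

The *edit distance* $\mathsf{ed}(X,Y)$ counts the insertions, deletions, and substitutions in a shortest transformation of a string $X$ into a string $Y$. In the weighted version, a function $w\colon(\Sigma\cup\{\varepsilon\})^2\to\mathbb R_{\ge0}$ gives the cost of each edit, and $\mathsf{ed}^w(X,Y)$ is the least total cost of an alignment. As usual, $w$ is given by a constant-time oracle and is *normalized*: $w(a,a)=0$, and $w(a,b)\ge1$ for $a\neq b$. We assume neither symmetry nor the triangle inequality. Dynamic programming solves both versions in $O(n^2)$ time on strings of length at most $n$ [WF74].

**Bounded Edit Distance.** If the distance is at most $k$, unit weights allow $O(n+k^2)$ time [LV88]. For general weights, Das, Gilbert, Hajiaghayi, Kociumaka, and Saha [DGH+23] obtained $O(n+k^5)$. Cassis, Kociumaka, and Wellnitz [CKW23] improved this to $\tilde O(n+\sqrt{nk^3})$, where $\tilde O$ hides factors polylogarithmic in $n$. They also achieved $\tilde O(k^3)$ time in the PILLAR model, in which fragments are compared at unit cost. The complexity for $n^{1/3}<k<n^{1/2}$ remained open.

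Later speed-ups restrict the weights or relax the output. The time drops to $\tilde O(n+k^{5/2})$ for integer weights [GK25], to $O(n+k^2)$ for integer metrics [Wan26], and to $\tilde O(n+k^2/\sqrt\epsilon)$ for $(1+\epsilon)$-approximation [Gor26]. To our knowledge, the bounds of [CKW23] were still the best for exact computation with general weights.

**Dynamic Edit Distance.** Let $\mathsf{ed}^w_{\le k}(X,Y)$ equal $\mathsf{ed}^w(X,Y)$ if this value is at most $k$, and $\infty$ otherwise. Boneh, Gorbachev, and Kociumaka [BGK25] studied the following task.

**Problem 1.1.** Given $1\le k\le n$ and a normalized weight function $w$, process a sequence of character edits to strings $X,Y\in\Sigma^{\le n}$, returning $\mathsf{ed}^w_{\le k}(X,Y)$ after each one.

Their main theorem gives $\tilde O(nk^\gamma)$ preprocessing time and $\tilde O(k^{3-\gamma})$ update time for each $\gamma\in[0,1]$. They proved a matching lower bound for $\gamma\in[1/2,1)$ under the All-Pairs Shortest Paths (APSP) Hypothesis. Alman and Vassilevska Williams [AV26] have now refuted that hypothesis, so the following question concerns the whole trade-off.

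> *For which $\gamma$ is the update time $\tilde O(k^{3-\gamma})$ the best possible?*

### Our Results: Algorithms

Our main theorem shows that it is not the best possible for any $\gamma<1/6$.

**Theorem 1.2.** Problem 1.1 has a deterministic solution with $\tilde O(n)$ preprocessing time and $\tilde O(k^{17/6})$ worst-case update time.

For this update time, [BGK25] needs $\tilde O(nk^{1/6})$ preprocessing time. For our preprocessing time, it needs $\tilde O(k^3)$ time per update. The improvement extends to the more general setting of that paper, and the threshold need not be fixed in advance.

**Theorem 1.3.** After $\tilde O(n)$-time preprocessing, a string $X\in\Sigma^{\le n}$ can be maintained subject to the following operations.

- A character edit, substring deletion, or copy-paste, in $\tilde O(1)$ time.
- Given $k\ge1$ and $u$ edits that turn $X$ into a string $Y$, computing $\mathsf{ed}^w_{\le k}(X,Y)$ in $\tilde O(1+u+d^{17/6})$ time, where $d=\min(k,\mathsf{ed}^w(X,Y))$. If the answer is finite, an optimal alignment is returned too.

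Both theorems follow from a PILLAR algorithm (Theorem 4.7), which also applies to static strings.

**Corollary 1.4.** The value $k=\mathsf{ed}^w(X,Y)$ can be computed in $\tilde O(n+k^{17/6})$ time.

This is polynomially faster than $\tilde O(n+\sqrt{nk^3})$ whenever $k=n^\kappa$ with $1/3<\kappa<3/8$.

The cubic bound of [CKW23] arises from $O(k)$ periodic pieces, each of which requires a power of a $\Theta(k)\times\Theta(k)$ distance matrix. We show that every piece is easy for one of two reasons. If its period does not resemble a small shift of itself, then some optimal path changes its diagonal in only a few repetitions of the period, and a few vector-matrix products replace the power. Otherwise, the period consists of a few runs with short periods. For this case we prove a structural result (Lemma 3.4): the distance matrix of two strings with periods at most $r$ and total length $N$ has a description of size $\tilde O(Nr^2)$, for arbitrary real weights.

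### Our Results: Lower Bounds

The *Orthogonal Vectors Hypothesis* (OVH) says that, for every $\eta>0$, no $O(N^{2-\eta}\operatorname{poly}(d))$-time algorithm decides whether two sets of $N$ vectors in $\{0,1\}^d$ contain an orthogonal pair. We do not rely on the Strong Exponential Time Hypothesis, whose recently claimed refutation is discussed in [Zho26].

**Theorem 1.5.** Assume OVH, and let $\eta>0$.

1. Let $\gamma\in[1/2,1)$ and $0<\kappa\le1/(3-2\gamma)$. Problem 1.1 with $k=\lfloor n^\kappa\rfloor$ has no solution with $\tilde O(nk^\gamma)$ preprocessing time and $O(k^{3-\gamma-\eta})$ amortized update time.
2. Let $\kappa\in[1/2,1)$. No algorithm decides $\mathsf{ed}^w(X,Y)\le k$, for real thresholds $k\le n^\kappa$, in $O(n^{1/2+3\kappa/2-\eta})$ time, even if $\mathsf{ed}(X,Y)\le4$.

These are the exponents that [BGK25] and [CKW23] derived from the APSP Hypothesis. Our contribution is a reduction from Orthogonal Vectors to the batched problem of [CKW23]. From there on, we use the gadgets of [BGK25].

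### Open Problems

We do not improve the trade-off for $\gamma\in(1/6,1/2)$ or for $\gamma=1$. With near-linear preprocessing and small $k$, the optimal exponent of $k$ lies between $5/2$ (by Theorem 1.5 with $\gamma=1/2$) and $17/6$. Determining it remains open.

## 2 Preliminaries

We use the notation of [BGK25]. Arithmetic and comparisons on weights take constant time. A non-empty string is an *$r$-run* if it has a period of at most $r$.

### Alignment Graphs

The graph $\mathsf{AG}^w(U,V)$ has vertex set $[0..|U|]\times[0..|V|]$. From $(x,y)$, edges lead to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$, with costs $w(U[x],\varepsilon)$, $w(\varepsilon,V[y])$, and $w(U[x],V[y])$, respectively. An *alignment* is a path in this graph, and we store it as the list of its edits. The vertex $(x,y)$ lies on *diagonal* $x-y$. A path of cost $c$ stays within $c$ diagonals of its start.

Let $W$ be an upper bound on the weights. The *augmented* graph additionally has, for every edge, a reverse edge of cost $W+1$. Distances in finite graphs below refer to augmented graphs.

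**Fact 2.1** ([GK25, Lemma 5.2]). In the augmented graph, shortest paths are monotone in both coordinates. If $x\le x'$ and $y\le y'$, the distance from $(x,y)$ to $(x',y')$ is the same as in $\mathsf{AG}^w$. If $(x'-x)(y'-y)\le0$, then every monotone path from $(x,y)$ to $(x',y')$ is shortest.

The *inputs* of a rectangle $[x..x']\times[y..y']$ are its vertices in column $x$ or row $y$. Its *outputs* are those in column $x'$ or row $y'$. Both are ordered by diagonal. The matrix $\mathsf{BM}(U,V)$ holds the input-to-output distances of the whole graph.

### Monge Matrices

The *density* of a matrix $A$ at $(i,j)$ is $A_{i,j+1}+A_{i+1,j}-A_{i,j}-A_{i+1,j+1}$. The matrix is *Monge* if all its densities are non-negative. By planarity, $\mathsf{BM}(U,V)$ is Monge. The *core* consists of the non-zero densities, and $\delta(A)$ is their number. The *condensed representation* stores the core, the first row, and the first column. We write $\otimes$ for the min-plus product, and matrix powers refer to this product. An *oracle* for a matrix returns any entry in $\tilde O(1)$ time.

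**Fact 2.2.** Let $A$ and $B$ be Monge matrices with dimensions at most $N$.

1. An oracle for $\mathsf{BM}(U,V)$ can be built in $\tilde O(|U||V|)$ time for non-empty $U,V$ [Kle05].
2. Given an oracle for $A$ and a row vector $v$, the product $v\otimes A$ and the indices attaining its minima can be found in $\tilde O(N)$ time [AKM+87]. Infinite entries of $v$ are skipped.
3. The product $A\otimes B$ is Monge. Its condensed representation can be computed from those of $A$ and $B$ in $\tilde O(N+\delta(A)+\delta(B))$ time. The condensed representation of $A$ yields an oracle in $\tilde O(N+\delta(A))$ time [GGK25].

### Self-Edit Distance and the PILLAR Model

The *self-edit distance* $\mathsf{sed}(X)$ is the least unweighted cost of an alignment of $X$ onto itself that uses no edge of the main diagonal [CKW23]. It is at least $2$ for non-empty strings and equals $2$ for a single character.

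**Fact 2.3** ([CKW23, Section 4]). We have $\mathsf{sed}(XY)\le\mathsf{sed}(X)+\mathsf{sed}(Y)$ and $\mathsf{sed}(Y)\le\mathsf{sed}(X)+2\,\mathsf{ed}(X,Y)$. If alignments of $X$ onto $Y[i..j)$ and onto $Y[i'..j')$ have costs $c$ and $c'$ and share no vertex, then $\mathsf{sed}(X)\le c+c'+|i-i'|+|j-j'|$.

A self-alignment can be reflected to one side of the main diagonal. Cutting it at its edits then gives the following.

**Observation 2.4.** If $\mathsf{sed}(X)\le r$, then $X$ splits into at most $2r+1$ fragments. Each is a single character or has another occurrence starting between $1$ and $r$ positions earlier. In particular, each is an $r$-run.

The PILLAR model [CKW20] charges unit time for accessing a character, extracting a fragment, and finding the longest common prefix or suffix of two fragments.

**Fact 2.5.** In the PILLAR model, $O(k^2)$ time suffices to test $\mathsf{ed}(X,Y)\le k$ [LV88, CKW20] or $\mathsf{sed}(X)\le k$ [CKW23, Lemma 4.5], and to return an optimal alignment if the test succeeds.

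**Fact 2.6** ([KK22]; see [BGK25, Appendix B.3]). After $\tilde O(n)$-time preprocessing, a string of length at most $n$ supports PILLAR operations, character edits, substring deletions, and copy-pastes in deterministic worst-case $\tilde O(1)$ time each.

## 3 Sparse Cores of Periodic Alignment Graphs

For small integer weights, cores are small because all densities are integers [GK25]. That argument is unavailable for real weights. In this section, we obtain small cores from periodicity instead.

### 3.1 Combining Distance Matrices

Gawrychowski, Gorbachev, and Kociumaka [GGK25] proved $\delta(A\otimes B)\le2(\delta(A)+\delta(B))$. They asked for a bound better suited to long products, with weighted range LIS queries in mind. Korogi [Kor26] has since achieved near-linear preprocessing for those queries. We prove the bound that we need without claiming that it is new.

**Lemma 3.1.** If $A$ and $B$ are Monge matrices with inner dimension $q$, then $\delta(A\otimes B)\le\delta(A)+q+\delta(B)\lceil\log_2q\rceil$.

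*Proof.* Let $C$ be any Monge matrix with $p$ rows. The difference $C_{i+1,j}-C_{i,j}$ is non-increasing in $j$ and drops exactly at core elements. Hence

$$\bigl|\{(i,\;C_{i+1,j}-C_{i,j}) : i,j\}\bigr|=p-1+\delta(C).\tag{1}$$

Build a balanced binary tree of intervals over $[0..q)$. For a node $I$ and a column $t$ of $B$, put $f_{I,t}(i)=\min_{j\in I}(A_{i,j}+B_{j,t})$. Say that $I$ *produces* the pairs $(i,f_{I,t}(i+1)-f_{I,t}(i))$, over all $i$ and $t$. If $A$ has $p$ rows, then by (1) the leaves together produce $p-1+\delta(A)$ pairs, and the root produces $p-1+\delta(A\otimes B)$ pairs.

Let $I$ have left child $L$ and right child $R$. Then

$$f_{L,t}(i+1)-f_{L,t}(i)\ge\min_{j\in L}(A_{i+1,j}-A_{i,j})\ge\max_{j\in R}(A_{i+1,j}-A_{i,j})\ge f_{R,t}(i+1)-f_{R,t}(i).$$

So $f_{L,t}-f_{R,t}$ is non-decreasing. For all but at most one $i$, the same child therefore attains $f_{I,t}$ at both $i$ and $i+1$. Thus each $t$ gives at most one pair that $I$ produces and its children do not.

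Moreover, $f_{I,t+1}-f_{I,t}$ is constant unless $B$ has a core element $(j,t)$ with $j,j+1\in I$. The number of new pairs at $I$ is thus at most one plus the number of such core elements. There are $q-1$ internal nodes, and each core element is counted at no more than $\lceil\log_2q\rceil$ of them. ∎

**Corollary 3.2.** Given $N\times N$ Monge matrices $A_1,\dots,A_m$ in condensed form, their product can be computed in condensed form in $\tilde O(mN+\sum_i\delta(A_i))$ time.

*Proof.* By Lemma 3.1 and induction, $A_i\otimes\dots\otimes A_j$ has core size $\tilde O(\sum_{h=i}^j(N+\delta(A_h)))$. Multiply along a balanced tree using Fact 2.2. ∎

**Lemma 3.3.** Let $U,V$ be non-empty strings, and let $N=|U|+|V|$.

1. Let $U=U_1\cdots U_\alpha$ and $V=V_1\cdots V_\beta$. Given all matrices $\mathsf{BM}(U_i,V_j)$ in condensed form, $\mathsf{BM}(U,V)$ can be computed in condensed form in $\tilde O(\alpha\beta N+\sum_{i,j}\delta(\mathsf{BM}(U_i,V_j)))$ time.
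2. If $U'$ and $V'$ are non-empty prefixes of $U$ and $V$, then $\delta(\mathsf{BM}(U,V))\le\delta(\mathsf{BM}(U',V'))+N+2(|U||V|-|U'||V'|)$.

*Proof.* A *staircase* is a vertex sequence from $(0,|V|)$ to $(|U|,0)$ with steps $(1,0)$ and $(0,-1)$. Suppose that a staircase $S$ contains the inputs of a rectangle. Replacing them with its outputs gives a staircase $S'$; we say that we *move across* the rectangle. Let $E$ be the matrix of distances from $S$ to $S'$.

If $S$ and $S'$ share their $h$-th vertex, then Fact 2.1 gives $E_{i,j}=E_{i,h}+E_{h,j}$ whenever $h$ lies between $i$ and $j$. Hence the core of $E$ consists of the rectangle's own core and one element $E_{i,i+1}+E_{i+1,i}>0$ for each step outside the rectangle. The first row and column of $E$ are prefix sums of edge costs. So $E$ is Monge, and its condensed form is obtained from that of the rectangle in linear time. Every path from an input of the whole graph to $S'$ meets $S$. Therefore, multiplying by $E$ turns the distances from the inputs to $S$ into the distances to $S'$.

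For (1), start with the staircase of inputs, move across the $\alpha\beta$ rectangles column by column, and apply Corollary 3.2.

For (2), first move across the rectangle of $U'$ and $V'$. The resulting core has size at most $\delta(\mathsf{BM}(U',V'))+N$. Then move across the remaining unit squares one at a time. Each move replaces one column of the current Monge matrix by the entrywise minimum of three consecutive columns, each shifted by a constant. The leftmost minimizing column is monotone in the row index, so it changes at most twice. The set in (1) thus gains at most two pairs, and the core size grows by at most two. ∎

### 3.2 Two Periodic Strings

The alignment graph of two periodic strings wraps around a torus. Long shortest paths on a torus are governed by a few closed curves. This view goes back to Hedlund [Hed32], and the polygon used below is a directed version of one studied in [Sch93, DELY23]. We use it to locate and count core elements.

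**Lemma 3.4.** If $U$ and $V$ are $r$-runs, then $\delta(\mathsf{BM}(U,V))=O((|U|+|V|)\,r^2\log(2r))$.

*Proof.* Write $m=|U|$, $m'=|V|$, and $N=m+m'$. Extend both strings periodically in both directions, and choose multiples $p,q\in[r..2r)$ of their respective periods. The infinite, non-augmented alignment graph $G$ on $\mathbb Z^2$ is invariant under $\Lambda=p\mathbb Z\times q\mathbb Z$. We draw it in the plane with straight edges. A *segment* is a horizontal or vertical edge.

**Cycles and their lifts.** Let $C$ be a simple directed cycle of the finite graph $G/\Lambda$. Its total displacement is $v(C)=(ap,bq)\neq0$, where $0\le a\le q$ and $0\le b\le p$. Indeed, $C$ enters a fixed column of $G/\Lambda$ exactly $a$ times, at distinct vertices, and similarly for rows.

A *lift* of $C$ is a bi-infinite path in $G$ that projects onto $C$. Each lift $\Gamma$ is a curve $y-x=f_\Gamma(x+y)$ with $f_\Gamma$ continuous. Put $h_\Gamma(x,y)=y-x-f_\Gamma(x+y)$. We say that $\Gamma$ *separates* two segments if $h_\Gamma\le0$ on one of them and $h_\Gamma\ge0$ on the other.

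**Claim 3.5.** Fix $C$ and a segment $e$. The segments that no lift of $C$ separates from $e$ are covered by $2pq$ sets of the form $e'+\mathbb Zv(C)$.

*Proof.* Since $C$ is simple, distinct lifts are disjoint, and the translations in $\Lambda$ that fix a lift are exactly $\mathbb Zv(C)$. The functions $f_\Gamma$ are therefore totally ordered, and translations preserve this order. It follows that $\Lambda/\mathbb Zv(C)$ is torsion-free, and hence infinite cyclic. So the lifts, in increasing order, are $\Gamma+ju$ for $j\in\mathbb Z$, where $u$ and $v(C)$ form a basis of $\Lambda$.

No segment crosses a lift. Define the *index* of a segment as the largest $j$ such that $h_{\Gamma+ju}\ge0$ on it. Segments with different indices are separated. Translation by $u$ increases the index by one, and translation by $v(C)$ preserves it. There are $2pq$ classes of segments modulo $\Lambda$. In each class, the segments with the same index as $e$ form one set $e'+\mathbb Zv(C)$. ◁

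**The relevant cycles.** Let $w(C)$ be the cost of $C$, and consider the polygon

$$\Pi=\{\lambda\in\mathbb R^2:\langle\lambda,v(C)\rangle\le w(C)\text{ for every simple cycle }C\}.$$

It contains the origin. All displacements are non-negative, and both horizontal and vertical cycles exist, so its recession cone is the non-positive quadrant. The outer normals of its sides thus turn from $(1,0)$ to $(0,1)$. Choose cycles $C_0,\dots,C_g$ that define these sides, in this order. Their displacements are distinct. The lifts of $C_0$ are horizontal lines, and those of $C_g$ are vertical lines.

Let $\lambda$ be the corner of $\Pi$ shared by the sides of $C_i$ and $C_{i+1}$. From the cost of each edge, subtract the inner product of $\lambda$ with its displacement. Now $G/\Lambda$ has no negative cycle, and $C_i$ and $C_{i+1}$ have cost zero. A suitable vertex potential then gives *reduced costs* that are non-negative and vanish on every edge of $C_i$ and $C_{i+1}$. They define the same shortest paths in $G$ as the original costs.

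Each density of a rectangle's distance matrix corresponds to a segment $ss'$ joining consecutive inputs and a segment $tt'$ joining consecutive outputs.

**Claim 3.6.** Consider a rectangle with positive side lengths. If every $C_i$ has a lift $\Gamma_i$ that separates $ss'$ from $tt'$, then the corresponding density is zero.

*Proof.* Call $\Gamma_i$ *rising* if $h_{\Gamma_i}\le0$ on $ss'$ and $h_{\Gamma_i}\ge0$ on $tt'$. Otherwise the opposite inequalities hold, and we call it *falling*.

Suppose that $\Gamma_0$ is falling. Then each of the two inputs $(x,y)$ and each of the two outputs $(x',y')$ satisfy $y\ge y'$. They also satisfy $x\le x'$: if $x>x'$, both vertices lie in the first row, whose only output is its last vertex. By Fact 2.1, their distance is

$$\sum_{j=x}^{x'-1}w(U[j],\varepsilon)+(W+1)(y-y').$$

This is a function of the input plus a function of the output, so the density is zero. The case of a rising $\Gamma_g$ is symmetric.

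Now let $\Gamma_0$ be rising and $\Gamma_g$ falling. Then $s,s'\le t,t'$ in both coordinates, so the four distances are those of $G$. For some $i$, the lift $\Gamma=\Gamma_i$ is rising and $\Gamma'=\Gamma_{i+1}$ is falling. The function $h_\Gamma-h_{\Gamma'}$ depends only on $x+y$. It is non-positive at $s,s'$ and non-negative at $t,t'$. Hence $\Gamma$ and $\Gamma'$ meet at a point $z$ whose coordinate sum is at least those of $s,s'$ and at most those of $t,t'$.

Let $P$ be a shortest path from $s$ or $s'$ to $t$ or $t'$. Let $z^*$ be the point of $P$ with the same coordinate sum as $z$, so that $h_\Gamma(z^*)=h_{\Gamma'}(z^*)$. If this value is non-negative, then $P$ meets $\Gamma$ no later than $z^*$ and meets $\Gamma'$ no earlier than $z^*$. If it is negative, the same holds with $\Gamma$ and $\Gamma'$ exchanged.

Between these two meetings, reroute $P$ along the first lift up to $z$ and then along the second lift. The new part has reduced cost zero, so the path is still shortest. Thus all four distances are attained by paths through $z$, and the density is zero. ◁

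**Counting.** Put $R=r^2$. If $\min(m,m')\le3R$, then Lemma 3.3(2) with $|U'|=|V'|=1$ gives the bound $O(NR)$. Otherwise, we average over the rectangles $[0..m-j]\times[0..m'-j]$ for $j\in[0..R)$. By Claim 3.6, each core element of each of them can be charged to a cycle $C_i$ with no separating lift.

The lifts of $C_0$ are $q$ rows apart, and every rectangle has height greater than $q$. So, in a pair of segments charged to $C_0$, at least one is vertical, and the other determines it up to $O(q)$ choices. This gives $O(Nr)$ pairs per rectangle. The same holds for $C_g$.

Every other cycle $C_i$ has displacement $(ap,bq)$ with $1\le a,b<2r$. The $R$ rectangles have only $N$ distinct input segments. Their sets of output segments are disjoint and lie in the strips $m-R<x\le m$ and $m'-R<y\le m'$. A set $e'+\mathbb Zv(C_i)$ has at most $2+R/(ap)+R/(bq)\le2+r/a+r/b$ members in these strips. By Claim 3.5, the total charge to all these cycles is at most

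$$N\cdot2pq\sum_{a,b=1}^{2r}\Bigl(2+\frac ra+\frac rb\Bigr)=O(NR\cdot r^2\log(2r)).$$

Hence one of the $R$ rectangles has core size $O(Nr^2\log(2r))$. By Lemma 3.3(2), the core of the full rectangle is larger by at most $O(NR)$. ∎

**Corollary 3.7.** Let $U$ and $V$ have length at most $\ell$, and let each be given as a concatenation of at most $t=O(r)$ many $r$-runs. Then $\mathsf{BM}(U,V)$ can be computed in condensed form in $\tilde O(\ell tr^2)$ time.

*Proof.* First let $t=1$. Binary exponentiation gives a list of $O(\log(2\ell))$ substrings of $U$ that ends with $U$, in which every string has length at most $r$ or is the concatenation of two earlier ones. Take such a list for $V$ too, and compute $\mathsf{BM}$ for all pairs. If both strings are short, Fact 2.2(1) takes $\tilde O(r^2)$ time. Otherwise, combine two earlier matrices by Lemma 3.3(1). All these strings are $r$-runs, so Lemma 3.4 bounds the total time by $\tilde O((|U|+|V|)r^2)$.

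In general, do this for every pair of runs, and combine the results by Lemma 3.3(1). The time is $\tilde O(\ell tr^2+\ell t^2)$. ∎

## 4 $\tilde O(k^{17/6})$-Time Updates after $\tilde O(n)$-Time Preprocessing

We work in the PILLAR model. As in [CKW23, GK25, BGK25], we first treat strings of small self-edit distance and then reduce the general case to them.

### 4.1 The Case of Small Self-Edit Distance

In this subsection, we are given $k$ such that $\mathsf{sed}(X)$, $\mathsf{sed}(Y)$, and $\mathsf{ed}^w(X,Y)$ are all at most $k$. We may assume that $X$ is non-empty. By increasing $k$ by a constant factor, we may also assume that

$$k=\rho^6\quad\text{for a power of two }\rho\ge2.$$

Our target time is then $\tilde O(k^3/\rho)$. We cap the weights at $W=k+1$, and we identify all distances exceeding $k$ with $\infty$. This identification is compatible with min-plus products of non-negative matrices. Paths of cost at most $k$ use no reverse edges.

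Pad $Y$ on both sides with $2k$ copies of an arbitrary character, keeping the original indices. For a *block* $Q=X[x..x')$, define its *context* as $Z=Y[x-k..x'+k)$. Its *transfer matrix* $M$ is indexed by $[-k..k]^2$, and $M_{a,b}$ is the distance from $(x,x-a)$ to $(x',x'-b)$. This is a contiguous submatrix of $\mathsf{BM}(Q,Z)$.

An optimal alignment stays on the diagonals $[-k..k]$. So, for any partition of $X$ into blocks, $\mathsf{ed}^w(X,Y)$ is the entry $(0,|X|-|Y|)$ of the product of their transfer matrices. We use the following variant of a decomposition from [CKW23].

**Lemma 4.1.** In $\tilde O(k^2)$ time, we can partition $X$ into blocks of length less than $2k$, grouped into $O(k)$ consecutive *pieces*, with the following properties.

1. All $e_j$ blocks of piece $j$ spell the same string $Q_j$ and have the same context $Z_j$. If $e_j>1$, then $Z_j$ is a substring of $Q_j^4$.
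2. For $j>1$, the string $Q_jZ_j$ is split into $z_j$ factors. Each is a single character or has a known occurrence in the part of $Q_{j-1}Z_{j-1}Q_jZ_j$ that precedes it. Moreover, $\sum_jz_j=\tilde O(k)$.

*Proof.* Use Fact 2.5 to obtain the decompositions of Observation 2.4 for $X$ and $Y$, and an optimal unweighted alignment of $X$ onto $Y$. The padding adds four fragments to the decomposition of $Y$. Mark the endpoints of the fragments of $X$ and the columns at both ends of each edit. There are $O(k)$ marks, including $0$ and $|X|$.

Scan $X$ from left to right. At position $x$, let $\mu\le x<\mu'$ be the surrounding marks. If $x-\mu<2k$ or $\mu'-x<4k$, create a piece with one block of length $\min(k,|X|-x)$. Otherwise, $X[\mu..\mu')$ has a known period $q\in[k..2k)$, obtained as a multiple of a period of at most $k$. It is also matched exactly to $Y$ along one diagonal in $[-k..k]$. Create a piece with $\lfloor(\mu'-2k-x)/q\rfloor$ blocks of length $q$. Their contexts lie in the matched copy of $X[\mu..\mu')$, which proves (1). Only $O(1)$ pieces start between two consecutive marks.

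For (2), take the first block of piece $j$. It directly follows a block spelling $Q_{j-1}$, which has length at least $k$. The decomposition of $X$ cuts our block into single characters and fragments that also occur $p\le k$ positions earlier. The first $p$ characters of such a fragment need at most two factors, and doubling covers the rest with $O(\log k)$ more.

The first $2k$ characters of $Z_j$ form a suffix of $Z_{j-1}$. We factorize the rest in the same way, using the decomposition of $Y$. The parts of $X$ and $Y$ that we cut are disjoint for different $j$, so $\sum_jz_j=O(k\log k)$. ∎

We write down all strings $Q_j$ and $Z_j$ in $O(k^2)$ time. Let $M_j$ be the transfer matrix of a block in piece $j$. Our task is to compute $v\otimes M_j^{e_j}$, for a given vector $v$, in $\tilde O(k^2/\rho)$ time per piece. The next lemma limits the exponents that we must handle.

**Lemma 4.2.** Let $M$ be the transfer matrix of a block $Q$ with $\mathsf{sed}(Q)>s$, where $s$ divides $k$. Put $H=4k/s$. For every $e\ge2H$, up to entries exceeding $k$,

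$$M^e=M^H\otimes D\otimes M^H,$$

where $D_{c,c}=(e-2H)M_{c,c}$ and all other entries of $D$ are infinite.

*Proof.* View $M$ as a weighted digraph on $[-k..k]$. Each finite entry on the right is the cost of an $e$-step walk, so it is at least the corresponding entry on the left.

Consider any walk with more than $H$ steps and cost at most $k$. It contains $H/2$ disjoint pairs of consecutive steps. One such pair $a\to b\to a'$ therefore costs at most $s/2$. Its two steps correspond to two alignments of $Q$ onto fragments of the context. Their starting rows differ by $|a-b|\le M_{a,b}$, and their final rows differ by $|b-a'|\le M_{b,a'}$. If they were disjoint, Fact 2.3 would give $\mathsf{sed}(Q)\le s$. So they share a vertex, and exchanging their tails shows that

$$M_{a,a'}+M_{b,b}\le M_{a,b}+M_{b,a'}.\tag{2}$$

Now take an $e$-step walk of cost at most $k$. Among its vertices, let $c$ minimize $M_{c,c}$. Split the walk into two parts at a visit to $c$. While either part has more than $H$ steps, shorten it by one step using (2), and insert a loop at $c$ between the parts. This preserves the number of steps and does not increase the cost. In the end, both parts have at most $H$ steps. Extend each to exactly $H$ steps by assigning some of the inserted loops to it. ∎

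Call piece $j$ *simple* if $e_j>1$ and $\mathsf{sed}(Q_j)\le\rho$. Every other piece gets a *level* $r\in\{2\rho,4\rho,\dots,2\rho^2\}$:

- If $e_j=1$ or $\mathsf{sed}(Q_j)>\rho^2$, it gets the *top level* $r=2\rho^2$.
- Otherwise, its level is determined by $r/2<\mathsf{sed}(Q_j)\le r$.

Fact 2.5 classifies all pieces in $O(k\rho^4)$ time. By Lemma 4.2, a piece of level $r$ needs only $O(k/r)$ vector-matrix products, so we can spend $\tilde O(kr/\rho)$ time on each. To achieve this, we cut the blocks into boxes, as in [GKLS22, CKW23], and share the boxes among nearby pieces. The sharing uses the following lemma, which is in the spirit of converting an LZ77 parse into a grammar [Ryt03].

**Lemma 4.3.** Let $\mathcal F$ be a family of strings that contains all single characters and is closed under taking substrings. Let $T=T_0F_1\cdots F_z$, where $T_0$ is a concatenation of $b$ members of $\mathcal F$, and each $F_i$ is a character or occurs in $T_0F_1\cdots F_{i-1}$. Then $T$ can be partitioned into *phrases* from $\mathcal F$ so that:

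1. there are $O(b+z)$ distinct phrases, and
2. every fragment of $T$ that is a concatenation of $b'$ members of $\mathcal F$ overlaps $O(b')$ phrases.

Given the partition of $T_0$ and the occurrences, this takes $\tilde O(|T|)$ time and $O(b+z)$ membership tests.

*Proof.* Call a boundary between two phrases *removable* if their concatenation belongs to $\mathcal F$. Since $\mathcal F$ is closed under substrings, removing a boundary never makes another one removable.

Start with the partition of $T_0$, and remove boundaries until none is removable. To append $F_i$, copy the phrases overlapping its earlier occurrence and trim the first and last of them. A single character becomes its own phrase. At most three boundaries are now removable: the one before $F_i$, and those next to the trimmed phrases. Remove them as long as possible. This creates $O(1)$ new distinct phrases per factor, which proves (1).

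In the final partition, no occurrence of a member of $\mathcal F$ contains two whole phrases. This proves (2). ∎

**Lemma 4.4.** After $\tilde O(k^3/\rho)$-time preprocessing, the following can be done for every piece $j$ of level $r$.

1. Compute $v\otimes M_j$ for a given vector $v$, together with the minimizing indices, in $\tilde O(kr/\rho)$ time.
2. List the diagonal entries of $M_j$ that are at most $r$, in $\tilde O(k\rho^4)$ time.

*Proof.* We handle each of the $O(\log k)$ levels separately. Put $b=r/\rho$ and $\ell=k/b$. At the top level, let $\mathcal F$ contain all strings of length at most $\ell$. At the other levels, let it contain the strings of length at most $\ell$ that are concatenations of at most $\rho$ many $r$-runs. Greedily taking longest runs tests membership, and finds the runs, in $O(\ell r)$ time.

For a piece of level $r$, the string $Q_jZ_j$ is a concatenation of $O(b)$ members of $\mathcal F$. Indeed, its length is $O(k)$. Below the top level, it also consists of $O(r)$ many $r$-runs, by Observation 2.4 and Lemma 4.1(1).

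**Preprocessing.** Form *batches* of consecutive pieces greedily. A batch starts at the first piece $j$ of level $r$ that is not yet covered. It extends to the last piece $j'$, of any kind, such that $z_{j+1}+\dots+z_{j'}\le b$. By Lemma 4.1(2), there are $\tilde O(k/b)$ batches. Each has at most $b+1$ pieces.

Apply Lemma 4.3 to $T=Q_jZ_j\cdots Q_{j'}Z_{j'}$ with $T_0=Q_jZ_j$. Restrict the partition to $Q_i$ and to $Z_i$ for every level-$r$ piece $i$ of the batch. Each of these strings gets $O(b)$ phrases. The restriction adds $O(b)$ trimmed phrases, so the batch has $O(b)$ distinct phrases overall. All this takes $\tilde O(kr)$ time per batch.

For each pair $(U,V)$ of phrases of the batch, build an oracle for $\mathsf{BM}(U,V)$. At the top level, we have $b=2\rho$, and Fact 2.2(1) gives the total time

$$\tilde O\bigl(\tfrac kb\cdot b^2\cdot\ell^2\bigr)=\tilde O(k^3/\rho).$$

At the other levels, we have $r\le\rho^2$, and Corollary 3.7 gives the total time

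$$\tilde O\bigl(\tfrac kb\cdot b^2\cdot\ell\rho r^2\bigr)=\tilde O(k^2\rho r^2)\le\tilde O(k^2\rho^5)=\tilde O(k^3/\rho).$$

**Queries.** The phrases divide the graph of $Q_j$ and $Z_j$ into $O(b^2)$ boxes, each with $O(\ell)$ boundary vertices and an oracle.

For (1), label the starting vertices with the entries of $v$, and all other boundary vertices with $\infty$. Process the boxes column by column. In each box, use Fact 2.2(2) to update the labels of the outputs from those of the inputs. Let every label remember the starting vertex it came from. Each label is realized by a walk, and every path without reverse edges is accounted for. Hence all resulting values up to $k$ are exact. The time is $\tilde O(b^2\ell)=\tilde O(kr/\rho)$.

For (2), run the same procedure for each $c\in[-k..k]$, starting from the single vertex on diagonal $c$. Keep only the vertices on diagonals $[c-r..c+r]$, which contain every path of cost at most $r$ from that vertex. Each box has $O(r)$ such boundary vertices. The total time is $\tilde O(k\cdot b^2r)=\tilde O(k\rho^4)$. ∎

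**Lemma 4.5.** Given $X$, $Y$, and $k\ge1$ with $\mathsf{sed}(X),\mathsf{sed}(Y),\mathsf{ed}^w(X,Y)\le k$, an optimal alignment of $X$ onto $Y$ can be computed in $\tilde O(k^{17/6})$ time in the PILLAR model.

*Proof.* Apply Lemmas 4.1 and 4.4. Start with the vector $v$ that is $0$ at index $0$ and $\infty$ elsewhere. For each piece in turn, replace $v$ with $v\otimes M_j^{e_j}$ as follows.

**Pieces of level $r$.** Put $s=r/2$ and $H=4k/s$. If $e_j<3H$, apply Lemma 4.4(1) $e_j$ times. Otherwise $e_j>1$, so $\mathsf{sed}(Q_j)>s$ and Lemma 4.2 applies. An entry $D_{c,c}$ is at most $k$ only if $(M_j)_{c,c}\le k/H\le r$. Thus Lemma 4.4(2) provides $D$, and $2H$ applications of Lemma 4.4(1) do the rest. In both cases, the time is $\tilde O(H\cdot kr/\rho+k\rho^4)=\tilde O(k^2/\rho)$.

**Simple pieces.** Here $Q_j$ and $Z_j$ consist of $O(\rho)$ many $\rho$-runs. Corollary 3.7 gives $\mathsf{BM}(Q_j,Z_j)$, and hence $M_j$, in condensed form in $\tilde O(k\rho^3)$ time. Corollary 3.2 then gives $M_j^\rho$ in $\tilde O(k\rho^4)$ time. Build oracles for $M_j$ and $M_j^\rho$, and proceed as above with $s=1$ and $H=4k$. Multiplying a vector by $M_j^e$ for $e\le3H$ takes $O(k/\rho+\rho)$ products with these two matrices. By Fact 2.2(2), the time is again $\tilde O(k^2/\rho)$.

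Over all $O(k)$ pieces, we obtain $\mathsf{ed}^w(X,Y)$ in $\tilde O(k^3/\rho)=\tilde O(k^{17/6})$ time.

**Recovering the alignment.** Follow the minimizing indices backwards. This cuts an optimal alignment into one subpath per product, with known endpoints and cost. A subpath of cost zero consists of matches. A subpath of positive cost that comes from a matrix $D$ consists of at most $k$ loops, which we treat separately. Every remaining subpath spans at most $\rho$ blocks. If its cost is $c$, dynamic programming on $O(c)$ diagonals recovers it in $O(\rho kc)$ time. The total is $O(\rho k^2)$. ∎

### 4.2 The General Case

The reduction in this subsection is due to Gorbachev and Kociumaka [GK25, Section 7], who build on [CKW23]. We include its proof because we use it with a different subroutine.

**Lemma 4.6.** Given an alignment $\mathcal A$ of $X$ onto $Y$ of cost $d$, an optimal alignment can be computed in $\tilde O(1+d^{17/6})$ time in the PILLAR model.

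*Proof.* If $d=0$, return $\mathcal A$. Otherwise $d\ge1$. Take the edge of $\mathcal A$ at which the accumulated cost first exceeds $d/2$, and say that it leads from column $x_L$ to column $x_R$. Recursively replace the parts before and after it with optimal alignments $\mathcal B_L$ and $\mathcal B_R$. Call the resulting alignment $\mathcal B$.

Using Fact 2.5 and binary search, find $i\le x_L$ such that $\mathsf{sed}(X[i..x_L))\le6d+2$, and either $i=0$ or $\mathsf{sed}(X[i..x_L))>6d$. This is possible because one extra character adds at most $2$ to the self-edit distance. Find $i'\ge x_R$ symmetrically. Let $u$ be the first vertex of $\mathcal B$ in column $i$, and let $u'$ be its last vertex in column $i'$. By Fact 2.3, both fragments between $u$ and $u'$ have self-edit distance $O(d)$. Replace this part of $\mathcal B$ with an optimal one using Lemma 4.5.

To prove correctness, let $\mathcal O$ be an optimal alignment. We claim that it meets $\mathcal B_L$ at or after $u$. This is clear if $i=0$. Otherwise, both paths induce alignments of $X[i..x_L)$ of cost at most $d$, whose corresponding endpoints are at most $2d$ rows apart. If these were disjoint, Fact 2.3 would give $\mathsf{sed}(X[i..x_L))\le6d$. Similarly, $\mathcal O$ meets $\mathcal B_R$ at or before $u'$. Since $\mathcal B_L$ and $\mathcal B_R$ are shortest paths, some optimal alignment agrees with $\mathcal B$ before $u$ and after $u'$.

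Both recursive calls have cost at most $d/2$, and the remaining work is $\tilde O(d^{17/6})$. The bounds for successive recursion depths decrease geometrically. ∎

**Theorem 4.7.** Given $X,Y\in\Sigma^{\le n}$, a threshold $k\ge1$, and a normalized weight function $w$, the value $\mathsf{ed}^w_{\le k}(X,Y)$ can be computed in $\tilde O(1+d^{17/6})$ time in the PILLAR model, where $d=\min(k,\mathsf{ed}^w(X,Y))$. If the value is finite, an optimal alignment is returned too.

*Proof.* By trying doubling thresholds, it suffices to achieve $\tilde O(k^{17/6})$ time. If $k>n$, use quadratic dynamic programming. Otherwise, cap $w$ at $k+1$, and define $w_t(a,b)=\max(1,w(a,b)/2^t)$ for $a\ne b$. Then $w_0=w$ and $w_{t+1}\le w_t\le2w_{t+1}$.

For $t=\lceil\log_2(k+1)\rceil$, all edits have unit cost, and Fact 2.5 applies. Now decrease $t$ one step at a time. If the optimum for $w_{t+1}$ exceeds $k$, return $\infty$. Otherwise, a $w_{t+1}$-optimal alignment has $w_t$-cost at most $2k$, and Lemma 4.6 makes it $w_t$-optimal. Finally, compare the optimum for $w_0$ with $k$. ∎

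*Proof of Theorems 1.2 and 1.3 and Corollary 1.4.* For Theorem 1.2, maintain $XY$ using Fact 2.6, and run Theorem 4.7 after each update. A single run with $k=\infty$ gives Corollary 1.4.

For Theorem 1.3, maintain $X$ using Fact 2.6. To answer a query, append a copy of $X$, apply the $u$ edits to the copy, run Theorem 4.7, and delete the copy. If $u>n$, we can instead afford to build a new structure for $XY$. ∎

## 5 Lower Bounds

The lower bounds of [CKW23, BGK25] pass through a batched problem, in which many similar strings are compared with one string. We use the following unconditional transformation.

**Fact 5.1** ([BGK25, Appendix C]). Consider strings $X_1,\dots,X_m$ of length $x$, a string $Y$ of length $y\ge x$ over a disjoint alphabet, a weight function $w$, and a threshold $\tau\in[2y-x,2y-x+1)$. Suppose that:

- $w$ is symmetric and takes values in $[1,2]$ on distinct arguments;
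- deleting a character of any $X_i$ costs $1$, and inserting a character of $Y$ costs $2$;
- consecutive strings $X_i$ differ in at most $h$ positions, where $1\le h\le x/2$.

Then one can construct strings $\tilde X,\tilde Y$ of length $O(m(y+mh))$, a normalized extension $\hat w$ of $w$, and a threshold $\tilde\tau=O(y+mh)$ such that

$$\mathsf{ed}^{\hat w}(\tilde X,\tilde Y)\le\tilde\tau\iff\min_i\mathsf{ed}^w(X_i,Y)\le\tau.$$

The construction takes time linear in the length of the strings and provides four edits that turn $\tilde X$ into $\tilde Y$.

### 5.1 From Orthogonal Vectors to Batched Weighted Edit Distance

As in the grid of Abboud and Dahlgaard [AD16], large costs dictate the shape of a path, and small costs carry the data. In our construction, the starting row and the slope of a path select one stored vector in each of many sections. A few columns switch the coordinates on and off. The path may bypass any section for a fixed toll, so it gains exactly when some selected vector is orthogonal to the query vector.

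**Lemma 5.2.** Let $N$ and $q$ be powers of two with $q^2\le N$. Given $A,B\subseteq\{0,1\}^d$ with $|A|=N^2$ and $|B|=q$, one can construct in $N^2\operatorname{poly}(d)$ time an input for Fact 5.1 with $m=O(q^2)$, $y=O(Nd)$, and $h=O(Nd/q^2)$. It satisfies $\min_i\mathsf{ed}^w(X_i,Y)\le\tau$ if and only if some $a\in A$ and $b\in B$ are orthogonal.

*Proof.* A *program* is a sequence of $L$ layers. A *route* starts in a row of $[0..R]$, where $R=3N+L$. In each layer, it either *stays* (move $0$) or *advances* by one row (move $1$), without leaving $[0..R]$. For every row and move, a layer specifies an integer cost or forbids the move. We first build programs and then encode them as strings.

**Programs.** Write the vectors of $A$ as $a_{g,s,z}$, where $g\in[0..N/q)$, $s\in[0..q)$, and $z\in[0..N)$. Put $C=4L+1$. A *ramp* consists of $3q$ layers. Advancing in its $j$-th layer, for $j\in[1..3q]$, costs $C(2j-1)$ in a *strict* ramp and $C(2j-2)$ in a *loose* ramp. Unspecified costs are zero.

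For $b\in B$ and $s\in[0..q)$, the program $P(b,s)$ consists of an entry layer, $N/q$ sections, and an exit layer. The entry and exit layers force the route to stay. The entry layer allows only the rows $u=3z$ with $z\in[0..N)$ and costs $6Cs\,u-\beta_s$, where $\beta_s$ is specified below. The exit layer costs $-6Cs\,u$ in row $u$. Together, these two layers refund $6Cs$ for every advance. Section $g$ consists of:

1. a loose ramp;
2. a *toll* layer, which forces a stay and costs $1$ unless the row is congruent to $g(d+1)+1$ modulo $3$;
3. for each $i=1,\dots,d$, a layer forcing move $b[i]$, a strict ramp, and a layer forcing move $1-b[i]$;
4. a loose ramp;
5. a *filter* layer, which forces a stay and allows only rows congruent to $(g+1)(d+1)$ modulo $3$.

Thus $L=2+(N/q)(3q(d+2)+2d+2)=\Theta(Nd)$.

The vectors of $A$ are stored in the strict ramps. Put $u_{g,s,z}=3z+g(3s(d+2)+d+1)$. Define $G_{g,i}(u,j)$ to be zero, except that

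$$G_{g,i}\bigl(u_{g,s,z}+3s(i+1)+i+1,\;3s\bigr)=2a_{g,s,z}[i]\qquad\text{for all }s\text{ and }z.$$

In the $i$-th strict ramp of section $g$, staying in row $u$ in the $j$-th layer costs $G_{g,i}(u,j-1)-G_{g,i}(u,j)$. Note that the ramps are the same in all programs.

**Optimal routes.** Call the tolls and the $G$-terms *small* costs. After the refund, advancing in layer $j$ of a ramp costs $C(2j-1-6s)$ if the ramp is strict, and $C(2j-2-6s)$ if it is loose. So the remaining costs are minimized exactly by the following *canonical* routes. They advance in the first $3s$ layers of every ramp and stay in the others, except that they may make either move in layer $3s+1$ of a loose ramp.

Let $\xi,\xi'\in\{0,1\}$ be the two free moves of a canonical route in a section. By induction over the sections, the filters accept the route precisely when $\xi+\xi'=1$ in each section. In particular, canonical routes exist from every allowed starting row. Choose $\beta_s$ so that their cost equals the sum of their small costs. Small costs have absolute value at most $2$ per layer, and $C>4L$, so every optimal route is canonical.

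A canonical route starting in row $3z$ enters section $g$ in row $u_{g,s,z}$. It pays the toll if and only if $\xi=0$. It leaves the $i$-th strict ramp in row

$$u=u_{g,s,z}+3s(i+1)+(i-1)+\xi+b[i].$$

Its small costs in this ramp telescope to $G_{g,i}(u,3s)-G_{g,i}(u,3q)=G_{g,i}(u,3s)$. This equals $2a_{g,s,z}[i]$ if $\xi=b[i]=1$. Otherwise it is zero, because $u$ has the wrong residue modulo $3$. Hence the optimum of $P(b,s)$ is

$$\min_z\sum_g\min\bigl(1,\;2\langle a_{g,s,z},b\rangle\bigr).$$

It is at most $\theta:=N/q-1$ if and only if $b$ is orthogonal to $a_{g,s,z}$ for some $g$ and $z$.

**The batch.** List $P(b,0),\dots,P(b,q-1)$ for each $b\in B$ in turn. Changing $s$ alters only the entry and exit layers. Changing $b$ alters at most $2dN/q$ forcing layers. Spread these changes over $q$ intermediate programs whose entry layer forbids all moves. We obtain $m=O(q^2)$ programs, and consecutive ones differ in at most $h=\lceil2dN/q^2\rceil+2\le L$ layers.

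**Encoding as strings.** Encode a program as a string of length $x=2L$, with positions numbered from $1$. Position $2i-1$ holds a character that identifies $i$ and the contents of layer $i$. Position $2i$ holds a separator that identifies $i$. Let $Y$ consist of $y=x+2R$ distinct new characters.

An alignment without deletions substitutes position $j$ by position $j+\zeta_j$ of $Y$, where $0\le\zeta_1\le\dots\le\zeta_x\le2R$. We read $\zeta=\zeta_{2i-1}$ as a move in layer $i$ from row $\lfloor\zeta/2\rfloor$ to row $\lceil\zeta/2\rceil$.

Let $K$ be an integer exceeding $N$ plus $L$ times the largest absolute cost of an allowed move. Assign *charges* to substitutions as follows.

- The character of layer $i$ is charged the cost of its move, or $K$ if the move is forbidden. It is also charged $K\lfloor\zeta/2\rfloor$ if $i>1$, and $-K\lceil\zeta/2\rceil$ if $i<L$.
- The separator at position $2i$ is charged $2K$ if $\zeta_{2i}$ is odd, and zero otherwise.

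The extra charges between layers $i$ and $i+1$ add up to

$$K\bigl(\lfloor\zeta_{2i+1}/2\rfloor-\lceil\zeta_{2i-1}/2\rceil\bigr)+2K\cdot[\zeta_{2i}\text{ is odd}].$$

This is zero if $\zeta_{2i}$ is even and the two moves meet in the same row. Otherwise it is at least $K$. Thus a total charge of at most $\theta$ is achievable exactly when the program has a route of cost at most $\theta$.

Let $E$ be an integer exceeding $N$ and the absolute value of every charge. A substitution with charge $c$ gets weight $1+(E+c)/(2Ex)\in[1,2]$. Set the deletion and insertion costs as in Fact 5.1, extend $w$ symmetrically, and give all remaining pairs weight $1$.

An alignment without deletions and with total charge $c$ costs $2y-x+\frac12+c/(2Ex)$. An alignment with a deletion costs at least $2y-x+2$. So the threshold $\tau=2y-x+\frac12+\theta/(2Ex)$ has the required property. The alphabet has size $O(Nd)$, and hence the strings and the weight table can be written in $N^2\operatorname{poly}(d)$ time. ∎

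### 5.2 Static and Dynamic Lower Bounds

*Proof of Theorem 1.5.* By splitting the sets into parts, OVH also excludes time $(|A||B|)^{1-\Omega(1)}\operatorname{poly}(d)$ when $|A|$ and $|B|$ are polynomially related. Lemma 5.2 and Fact 5.1 turn an instance with $|A|=N^2$ and $|B|=q\le\sqrt N$ into two strings of length $O(Ndq^2)$ that differ by four edits, with a threshold of $O(Nd)$. This takes $N^2\operatorname{poly}(d)$ time.

For (2), choose $q=\Theta(N^{(1-\kappa)/(2\kappa)})$ with $q^2\le N$. For a suitable $n=\Theta((Nd)^{1/\kappa})$, the strings have length at most $n$, and the threshold is at most $n^\kappa$. The assumed algorithm would decide the instance in $(N^2+N^{2-\eta/\kappa}q)\operatorname{poly}(d)$ time, contradicting OVH.

For (1), we follow the concatenation argument of [BGK25]. We may assume $\eta<1-\gamma$. Choose

$$q=\Theta(N^{1-\gamma-\eta/2})\qquad\text{and}\qquad\mu=\lfloor N^{1/\kappa}/(Nq^2)\rfloor.$$

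For large $N$, we have $q^2\le N$ because $\gamma\ge1/2$, and $\mu\ge1$ because $1/\kappa\ge3-2\gamma$. Given an instance with $|A|=N^2$ and $|B|=\mu q$, split $B$ into $\mu$ parts of size $q$. Build the corresponding pairs $(\tilde X_i,\tilde Y_i)$ over disjoint alphabets. For a suitable $n=\Theta((Nd)^{1/\kappa})$, all their thresholds are at most $k=\lfloor n^\kappa\rfloor$, and the strings below have length at most $n$.

Let $\dagger$ be a new character, all of whose edits cost $k+1$. Initialize the dynamic algorithm with $X=Y=\tilde X_1\dagger\cdots\tilde X_\mu\dagger$. For each $i$, use four updates to turn the copy of $\tilde X_i$ in $Y$ into $\tilde Y_i$, read the answer, and undo the updates. An alignment of cost at most $k$ matches all copies of $\dagger$. So the answer is the distance of the $i$-th pair whenever that distance is at most $k$, and $\infty$ otherwise. This decides the instance in time

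$$\tilde O\bigl(\mu N^2+N^{1/\kappa+\gamma}+\mu N^{3-\gamma-\eta}\bigr)\cdot\operatorname{poly}(d).$$

On the other hand,

$$|A||B|=\mu N^2q=\Theta(N^{1/\kappa+\gamma+\eta/2})=\Theta(\mu N^{3-\gamma-\eta/2}).$$

Each of the three terms in the running time is smaller than this by a factor of $\Omega(N^{\eta/2})$, contradicting OVH. ∎
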